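\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{{\cal S}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Localizable graphs with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\it localizable} if its vertex set can be partitioned into cliques each of which meets every maximal independent set. Hujdurovi\'c, Milani\v c, and Ries proved that these graphs are hard to recognize in several graph classes and easy to recognize in several others.

We determine the complexity of the problem in the class of $H$-free graphs, for every graph $H$. It is polynomial if $H$ is an induced subgraph of $K_4$, the bull, the house, the banner, or $C_4+K_1$, and it is NP-hard or co-NP-hard otherwise. In particular, the problem is polynomial for clique number at most three and NP-complete for clique number four. We also give polynomial time algorithms for planar graphs and for comparability graphs. This answers the questions of Hujdurovi\'c, Milani\v c, and Ries on $K_4$-free graphs, graphs of bounded clique number, planar graphs, and comparability graphs.
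\end{abstract}

\section{Introduction}

A clique of a graph is {\em strong} if no maximal independent set avoids it. A graph is
\begin{itemize}
\item {\em well-covered} if any two of its maximal independent sets have equal size,
\item {\em localizable} if its vertex set is a disjoint union of strong cliques,
\item {\em $H$-free} if none of its induced subgraphs is isomorphic to the graph $H$.
\end{itemize}
We write {\sc Localizability} for the problem of deciding whether a given graph is localizable.

Localizable graphs are well-covered. They go back to Yamashita and Kameda~\cite{YK} and were first studied systematically by Hujdurovi\'c, Milani\v c, and Ries~\cite{HMR}. The main hardness theorem of~\cite{HMR} says that {\sc Localizability} is co-NP-complete for weakly chordal graphs, and NP-complete for complements of line graphs and for graphs of any fixed independence number $k\ge3$. The same paper solves the problem in polynomial time for triangle-free graphs, $C_4$-free graphs, line graphs, and cubic graphs. It leaves open, among others, the cases of $K_4$-free graphs, graphs of bounded clique number, planar graphs, and comparability graphs. Later, the same authors gave an algorithm for subcubic graphs~\cite{HMR2}, and Chiarelli et al.~\cite{CMMMM} proved co-NP-hardness for diamond-free graphs. A related problem, deciding whether all maximal cliques are strong, was recently shown to be co-NP-complete by Tao, Yang, and Zang~\cite{TYZ}.

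Our results fall into three parts.

\bigskip
\noindent{\bf 1. A dichotomy.}

\medskip
\noindent The {\em bull} is a triangle with pendant edges at two of its vertices, the {\em house} is the complement of $P_5$, and the {\em banner} is a $4$-cycle with one pendant edge. The sign $+$ denotes disjoint union.

\begin{theorem}\label{thm:main}
Let $H$ be a graph. If $H$ is an induced subgraph of one of
\[
K_4,\qquad\text{bull},\qquad\text{house},\qquad\text{banner},\qquad C_4+K_1,
\]
then {\sc Localizability} is polynomially solvable in the class of $H$-free graphs. For every other $H$, it is NP-hard or co-NP-hard in this class.
\end{theorem}

To our knowledge, all five algorithms are new. They cover the four tractable classes of~\cite{HMR} listed above and the one of~\cite{HMR2}: line graphs and $C_4$-free graphs are banner-free, while triangle-free graphs and connected subcubic graphs other than $K_4$ are $K_4$-free. The hardness part combines two new reductions with results of~\cite{CS,SS,HMR,CMMMM}.

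The model for Theorem~\ref{thm:main} is the dichotomy of Kr\'al' et al.~\cite{KKTW} for coloring. By their theorem, computing the clique cover number of $H$-free graphs is NP-hard unless $H$ is an induced subgraph of $P_4$ or of the complement of $P_3+K_1$. In particular, it is NP-hard in each of our five classes.

\bigskip
\noindent{\bf 2. Bounded clique number.}

\medskip
\noindent Two cases of the dichotomy locate the exact threshold for the clique number.

\begin{theorem}\label{thm:omega}
In the class of graphs of clique number at most $k$, {\sc Localizability} is polynomially solvable if $k\le3$ and NP-complete for every fixed $k\ge4$. It is NP-complete even for $4$-colorable well-covered graphs.
\end{theorem}

When the clique number is bounded, all strong cliques can be listed efficiently~\cite{HMR2}, and the difficulty is to choose among them. We show that in a $K_4$-free graph there is almost no choice. Once twins are identified, every family of strong cliques that covers no vertex exactly once is a disjoint union of $3\times3$ grids (Theorem~\ref{thm:grids}).

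\bigskip
\noindent{\bf 3. Planar graphs.}

\medskip
\noindent In a planar graph without twins there is no such family at all, which gives the following.

\begin{theorem}\label{thm:planar}
{\sc Localizability} is polynomially solvable in the class of planar graphs.
\end{theorem}

\bigskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:prelim} collects basic facts and Section~\ref{sec:hard} contains the hardness results. In Section~\ref{sec:overlap} we study overlapping strong cliques and prove Theorems~\ref{thm:omega} and~\ref{thm:planar}. The other four algorithms are in Section~\ref{sec:four}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}. Section~\ref{sec:conclusion} treats comparability graphs and states some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We use $\overline G$, $\alpha(G)$, $N(\cdot)$, and $N[\cdot]$ for the complement, the independence number, and open and closed neighborhoods. Two vertex sets are {\em complete} to each other if all edges between them are present. A set $S$ {\em dominates} a clique $C$ if $S\cap C=\emptyset$ and each vertex of $C$ has a neighbor in $S$. If $S$ is minimal with this property, then each $x\in S$ has a {\em private neighbor}, that is, a neighbor in $C$ adjacent to no other vertex of $S$. We use the following facts throughout.

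\begin{proposition}[\cite{HMR,HMR2}]\label{prop:basic}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item A clique of $G$ is strong if and only if no independent set dominates it.
\item $G$ is localizable if and only if it is well-covered and $V(G)$ can be partitioned into $\alpha(G)$ cliques. In this case, the partitions into strong cliques are exactly the partitions into $\alpha(G)$ cliques.
\end{enumerate}
\end{proposition}

A minimal set dominating $C$ has at most $|C|$ vertices, so strong cliques of bounded size can be listed in polynomial time. Hence {\sc Localizability} is in NP when the clique number is bounded.

Call a graph $F$ {\em $k$-full} if it is $k$-colorable and all its maximal cliques have $k$ vertices. By Proposition~\ref{prop:basic}, $G$ is localizable if and only if $\overline G$ is $k$-full for $k=\alpha(G)$. In that case, the color classes of every $k$-coloring of $\overline G$ are strong cliques of $G$.

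A {\em cover algorithm} for a class of graphs is a polynomial time algorithm that, given a localizable graph $G$ in the class, partitions $V(G)$ into $\alpha(G)$ cliques. On other graphs it may return any partition into cliques, or fail. Proposition~\ref{prop:basic}(b) gives the following.

\begin{lemma}\label{lem:scheme}
{\sc Localizability} is polynomially solvable in every class that has both a cover algorithm and a polynomial time test of whether a given clique is strong.
\end{lemma}

\section{Hardness results}\label{sec:hard}

\subsection{Clique number four}

The next reduction views a coloring of circular arcs as a decomposition into cycles, an idea that goes back to Garey et al.~\cite{GJMP}.

\begin{theorem}\label{thm:K5}
{\sc Localizability} is NP-complete in the class of $4$-colorable well-covered graphs.
\end{theorem}

\begin{proof}
Colbourn~\cite{Col} proved that it is NP-complete to decide whether the edge set of a tripartite graph $B$, given with its parts $X,Y,Z$, can be partitioned into triangles. We may assume that $B$ has an edge. We may also assume that each vertex $v$ has the same number $d_v$ of neighbors in each of the other two parts, since otherwise the answer is negative.

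Let $Z'=\{z':z\in Z\}$ be a copy of $Z$. Place the elements of $X,Y,Z,Z'$ at distinct points of four disjoint segments of a circle, in this clockwise order. Take the following half-open clockwise arcs, where $x\in X$, $y\in Y$, and $z\in Z$:
\begin{enumerate}
\item $[x,y)$ for each edge $xy$,
\item $[y,z)$ for each edge $yz$,
\item $d_z$ copies of $[z,z')$ for each $z$,
\item $[z',x)$ for each edge $zx$.
\end{enumerate}
Let $G$ be the graph on these arcs in which disjoint arcs are adjacent. Arcs of the same type intersect, so $G$ is $4$-colorable.

At each point, equally many arcs start and end. Hence all points lie in the same number $m$ of arcs. Arcs of types 1 and 3 are disjoint, and so are arcs of types 2 and 4. Thus pairwise intersecting arcs have at most two types, which are consecutive. They do not cover the circle, so they behave like intervals and have a common point. It follows that each maximal independent set of $G$ consists of all arcs through some point. So $G$ is well-covered and $\alpha(G)=m$.

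Consequently, $G$ is localizable if and only if the arcs can be split into $m$ sets of pairwise disjoint arcs. In such a splitting each set covers the circle, so it has the form $\{[x,y),[y,z),[z,z'),[z',x)\}$ for a triangle $xyz$ of $B$. These triangles partition $E(B)$. Conversely, a partition of $E(B)$ into triangles has exactly $d_z$ triangles through each $z\in Z$, and so yields such a splitting.
\end{proof}

\subsection{Nine hard cases}

The {\em diamond} is $K_4$ minus an edge, and the {\em claw} is $K_{1,3}$.

\begin{proposition}\label{prop:nine}
{\sc Localizability} is NP-hard or co-NP-hard for $H$-free graphs if $H$ is one of
\[
K_5,\quad \text{diamond},\quad 4K_1,\quad K_2+2K_1,\quad K_3+K_1,\quad C_5,\quad K_{2,3},\quad \overline{C_6},\quad 2K_2 .
\]
\end{proposition}

\begin{proof}
The case of $K_5$ is Theorem~\ref{thm:K5}, and co-NP-hardness for diamond-free graphs is proved in~\cite{CMMMM}.

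The problem is NP-complete for complements of line graphs of triangle-free cubic graphs~\cite{HMR,HMR2}. These line graphs contain no induced $K_4$, diamond, or claw. This settles $4K_1$, $K_2+2K_1$, and $K_3+K_1$.

The problem is co-NP-hard for the graphs of~\cite{CS,SS}, as shown in~\cite{HMR}. Such a graph is built from a $3$-SAT instance. It has a clique of clause vertices and an edge joining the two literals of each variable, and each clause is adjacent to its literals. So each of its induced subgraphs has a clique whose deletion leaves maximum degree at most one. None of $C_5$, $K_{2,3}$, and $\overline{C_6}$ has such a clique.

For $2K_2$, let $B$ be a graph without isolated vertices. Obtain $F$ by replacing each edge $uv$ of $B$ with four new vertices $p,q,u',t$ and the triangles $upq$, $pqu'$, and $u'vt$. In a $3$-coloring, $u$ and $u'$ get the same color, so $F$ is $3$-colorable if and only if $B$ is. All maximal cliques of $F$ are triangles. Each gadget is chordal and has its ends at distance three, so $F$ is $C_4$-free. Thus $\overline F$ is $2K_2$-free, and it is localizable if and only if $B$ is $3$-colorable.
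\end{proof}

\section{Overlapping strong cliques}\label{sec:overlap}

Two vertices are {\em twins} if they have the same open neighborhood. In Sections~\ref{sec:sets}--\ref{sec:planar}, $G$ is a graph without twins.

\subsection{Vertices as sets}\label{sec:sets}

Let $\Omega$ be the set of maximal independent sets of $G$. We identify each vertex $v$ with the nonempty set $\{I\in\Omega:v\in I\}$. This is a complementary form of the set model for general partition graphs~\cite{MRD}. Two vertices are adjacent if and only if they are disjoint. Since $G$ has no twins, distinct vertices are therefore distinct sets. The strong cliques are exactly the partitions of $\Omega$ into vertices. Since every independent set extends to a maximal one, we also have the Helly property:
\begin{equation}\tag{H}\label{H}
\text{pairwise intersecting vertices have a common element.}
\end{equation}

\begin{definition}
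A nonempty family $\cS$ of strong cliques is {\em closed} if no vertex lies in exactly one of its members. The {\em components} of $\cS$ are its connected components as a hypergraph. A {\em grid} is a family of six triangles forming the rows and columns of a $3\times3$ array of distinct vertices.
\end{definition}

\begin{lemma}\label{lem:edges}
If $G$ is $K_4$-free or planar, then every member of a closed family has at least three vertices.
\end{lemma}

\begin{proof}
A strong clique $\{v\}$ has $v=\Omega$, so $v$ lies in no other strong clique. Suppose that $\{a,b\}$ is a member, and let $\{a\}\cup D$ and $\{b\}\cup D'$ be other members. Then $D$ partitions $b$ and $D'$ partitions $a$, each into at least two sets. So $D\cup D'$ contains a $K_4$. Also, $D\cup\{b\}$ is complete to $D'\cup\{a\}$, which gives a $K_{3,3}$ subgraph.
\end{proof}

Let $\cS$ be a closed family of triangles and let $T=\{a,b,c\}\in\cS$. A {\em pair at $c$} for $T$ is a set $P\ne\{a,b\}$ of two vertices with $P\cup\{c\}\in\cS$. Such a pair exists since $\cS$ is closed, and it partitions $a\cup b$. Exactly one of the following holds:
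\begin{itemize}
\item $P=\{a\sm r,\;b\cup r\}$ with $\emptyset\ne r\subsetneq a$, in which case $P$ {\em moves $a$ to $b$};
\item $P$ moves $b$ to $a$;
\item both members of $P$ meet both $a$ and $b$, in which case $P$ is {\em crossing}.
\end{itemize}
If $P$ does not move $a$ to $b$, then both its members meet $b$. We write $a\to b$ in $T$ if some pair at $c$ moves $a$ to $b$.

\begin{definition}
A {\em frame} is a partition of $\Omega$ into sets $s_1,s_2,s_3,e_1,e_2,e_3$, of which only $e_3$ may be empty, such that $s_i\cup e_j$ is a vertex whenever $e_j\neq\emptyset$. A triangle is {\em framed} if it contains such a vertex of some frame.
\end{definition}

\begin{lemma}\label{lem:cycle}
Let $P_a,P_b,P_c$ be pairs at $a,b,c$ for $T$. Suppose that $P_c$ does not move $a$ to $b$, $P_a$ does not move $b$ to $c$, and $P_b$ does not move $c$ to $a$. Then $T$ is framed, by a frame with $e_3\ne\emptyset$.
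\end{lemma}

\begin{proof}
No element of $\Omega$ lies in all of $a\cup b$, $b\cup c$, and $c\cup a$. So by~\eqref{H}, there are no three pairwise intersecting vertices with one taken from each pair.

By assumption, both members of $P_c$ meet $b$, both members of $P_a$ meet $c$, and both members of $P_b$ meet $a$. Suppose that $P_c$ is not crossing. Then it has a member $u=a\cup r$ with $\emptyset\neq r\subseteq b$. Choose $v\in P_a$ meeting $r$, and $w\in P_b$ meeting $v\cap c$. Since $w$ meets $a$, the vertices $u,v,w$ pairwise intersect, a contradiction. By symmetry, all three pairs are crossing.

Hence each member of a pair meets a member of each other pair. It meets only one. For instance, if $u\in P_c$ met both members of $P_a$, we could take $w\in P_b$ meeting $u$ and $v\in P_a$ meeting $w$, and obtain the same contradiction. So we can write $P_a=\{a_1,a_2\}$, $P_b=\{b_1,b_2\}$, and $P_c=\{c_1,c_2\}$ in such a way that members of different pairs intersect exactly when their indices differ. Put
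\[
s_1=b_1\cap c_2,\quad s_2=c_1\cap a_2,\quad s_3=a_1\cap b_2,\quad
e_1=b_2\cap c_1,\quad e_2=c_2\cap a_1,\quad e_3=a_2\cap b_1 .
\]
These nonempty sets partition $\Omega$, and the nine unions $s_i\cup e_j$ are $a,b,c,a_1,a_2,b_1,b_2,c_1,c_2$.
\end{proof}

\begin{lemma}\label{lem:frame}
If $T\in\cS$ is framed, then the component of $\cS$ containing $T$ is a grid.
\end{lemma}

\begin{proof}
If a vertex $x$ meets $s_i$ and $s_{i'}$, where $i\ne i'$, then it meets every nonempty $e_j$. This follows from~\eqref{H} applied to $x$, $s_i\cup e_j$, and $s_{i'}\cup e_j$. In the same way, a vertex meeting two of the sets $e_j$ meets every $s_i$. So a vertex that misses some $s_i$ meets at most one of $s_1,s_2,s_3$ and at most one of $e_1,e_2,e_3$.

Call a vertex {\em standard} if it equals $s_i\cup f$ for some $i$ and some subset $f$ of an $e_j$. If a strong triangle contains a standard vertex, then its other two vertices miss some $s_i$. As the triangle covers $s_1\cup s_2\cup s_3$, they are standard too. Thus all vertices of the component are standard.

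We claim that $f\in\{e_1,e_2,e_3\}$ for each of them. This is clear if $e_3\ne\emptyset$, so let $e_3=\emptyset$. Suppose that the component has a vertex $s_1\cup f$ with $\emptyset\ne f\subsetneq e_1$; the other cases are symmetric. Put $g=e_1\sm f$. The only possible strong triangles through this vertex are
\[
\{s_1\cup f,\ s_2\cup g,\ s_3\cup e_2\}\quad\text{and}\quad\{s_1\cup f,\ s_2\cup e_2,\ s_3\cup g\}.
\]
Since $\cS$ is closed, it contains both. The same argument applied to $s_2\cup g$ shows that $s_3\cup f$ is a vertex. Now $s_3\cup f$, $s_3\cup g$, and $s_1\cup e_1$ violate~\eqref{H}. This proves the claim.

Each triangle of the component therefore has the form $\{s_i\cup e_{\pi(i)}:i=1,2,3\}$ for a permutation $\pi$. These six triples are arranged as a grid, with the even permutations as rows and the odd ones as columns. Since $\cS$ is closed, all six belong to it.
\end{proof}

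If $T=\{a,b,c\}$ is not framed, Lemma~\ref{lem:cycle} shows that
\begin{equation}\label{eq:arrow}
a\to b,\quad b\to c,\quad\text{or}\quad c\to a\quad\text{in }T.
\end{equation}

\subsection{$K_4$-free graphs}

The next lemma is the only place, apart from Lemma~\ref{lem:edges}, where we use that $G$ has no $K_4$.

\begin{lemma}\label{lem:key}
Let $G$ be $K_4$-free and let $\cS$ be a closed family of triangles, none of which is framed. Let $T=\{a,b,c\}\in\cS$, with $b\to a$ and $b\to c$ in $T$. Then there are no vertices $y,z$ such that $y=z\sm b$, the vertex $y$ meets both $a$ and $c$, and $z$ meets $b$.
\end{lemma}

\begin{proof}
Suppose that $y$ and $z$ exist. Let $\{a\cup p,\,b\sm p,\,c\}$ and $\{a,\,b\sm r,\,c\cup r\}$ be the triangles witnessing $b\to a$ and $b\to c$. We record four facts.
\begin{enumerate}[(i)]
\item If vertices $u\subseteq a\cup b$ and $v\subseteq b\cup c$ both meet $y$, then they are disjoint.
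\item A vertex meeting $a$ and $b$ meets $p$. A vertex meeting $b$ and $c$ meets $r$.
\item A vertex that meets $z$ and one of $a,c$ meets $y$.
\item Any two vertices contained in $b$ intersect.
\end{enumerate}
The first three follow from~\eqref{H}. Apply it to $u,v,y$ for (i); to the given vertex, $b$, and $a\cup p$ or $c\cup r$ for (ii); and to the given vertex, $z$, and $a$ or $c$ for (iii). Fact (iv) holds because two disjoint vertices inside $b$ would form a $K_4$ with $a$ and $c$. By (ii), $z$ meets both $p$ and $r$.

Call $\{a^*,b^*,c^*\}\in\cS$ {\em admissible} if $a\subseteq a^*\subseteq a\cup c$ and $b^*\subseteq b\sm r$. The triangle $\{a,\,b\sm r,\,c\cup r\}$ is admissible. Choose an admissible triangle with $b^*$ minimal and, subject to this, with $a^*$ maximal.

We have $r\subseteq c^*\subseteq b\cup c$, so $c^*$ meets $z$. Since $c^*$ is disjoint from $b^*$, fact (iv) shows that $c^*$ meets $c$. By (iii), it meets $y$. By (i), it is disjoint from $a\cup p$. Therefore $p\subseteq b^*$.

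Now apply~\eqref{eq:arrow} to this triangle. If $b^*\to c^*$, we get an admissible triangle with a smaller $b^*$, which is impossible. If $c^*\to a^*$, we get a triangle $\{a^*\cup s,\,b^*,\,c^*\sm s\}$. Its first vertex meets $a$ and misses $p$, so by (ii) it misses $b$. The triangle is thus admissible, contrary to the maximality of $a^*$.

Hence $a^*\to b^*$, and there is a vertex $u=b^*\cup s$ with $\emptyset\ne s\subseteq a^*$. It meets $b$ and misses $r$, so by (ii) it misses $c$. Thus $u\subseteq a\cup b$ and $u$ meets $a$. As $p\subseteq u$, it also meets $z$, and hence $y$ by (iii).

We have found a vertex $u\subseteq a\cup b$ that meets $y$ and contains a vertex lying inside $b$. The hypotheses are symmetric in $a$ and $c$, so there is also a vertex $v\subseteq b\cup c$ with these two properties. By (iv), $u$ and $v$ intersect. This contradicts (i).
\end{proof}

\begin{theorem}\label{thm:grids}
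In a $K_4$-free graph without twins, every component of a closed family of strong cliques is a grid.
\end{theorem}

\begin{proof}
Suppose that $\cS$ is a component that is not a grid. It is a closed family of triangles by Lemma~\ref{lem:edges}, and none of them is framed by Lemma~\ref{lem:frame}.

Let $b$ be inclusion-maximal among the vertices covered by $\cS$, and let $T=\{a,b,c\}$ and $T'=\{a',b,c'\}$ be two members of $\cS$. Then $\{a',c'\}$ is a pair at $b$ for $T$, and $\{a,c\}$ is one for $T'$. By maximality, no pair moves any vertex to $b$.

Suppose first that $\{a',c'\}$ is crossing. Lemma~\ref{lem:cycle}, applied with both cyclic orders, gives $b\to a$ and $b\to c$ in $T$. Likewise $b\to c'$ in $T'$, so there is a vertex $z$ meeting $b$ with $z\sm b=c'$. This contradicts Lemma~\ref{lem:key} with $y=c'$.

We may therefore assume that $\Omega$ is the disjoint union of nonempty sets $b,a',m,c$, with
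\[
a=a'\cup m\quad\text{and}\quad c'=c\cup m.
\]
This situation is symmetric under exchanging $(T,a,c)$ with $(T',c',a')$. Lemma~\ref{lem:cycle} gives $b\to c$ in $T$ and $b\to a'$ in $T'$. So there are vertices $c\cup r$ and $a'\cup q$, where $r$ and $q$ are nonempty subsets of $b$.

Let $\{x_1,x_2\}$ be a pair at $c$ for $T$, and let $\{z_1,z_2\}$ be a pair at $a'$ for $T'$. All four vertices meet $b$. If neither pair is crossing, then $b\to a$ in $T$ and $b\to c'$ in $T'$, and Lemma~\ref{lem:key} again gives a contradiction. By symmetry, assume that $\{z_1,z_2\}$ is crossing.

No $x_i$ meets both $m$ and $r$, since otherwise $x_i$, $c\cup r$, and $c'$ would violate~\eqref{H}. So we may assume that $m\subseteq x_1$ and $r\subseteq x_2$. Symmetrically, we may assume that $m\subseteq z_1$ and $q\subseteq z_2$.

As $z_2$ meets $c'$ and misses $m$, it meets $c$. Then $x_1\cap z_2=\emptyset$, since otherwise $x_1,z_2,c'$ would violate~\eqref{H}. In particular, $x_1$ misses $q$. By~\eqref{H} applied to $x_1$, $a'\cup q$, and $b$, it also misses $a'$. Hence $x_1\subseteq m\cup b$, and so $x_1\subseteq z_1$. Moreover, $x_2$ meets $a'$, so the symmetric argument applies and gives $z_1\subseteq x_1$.

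Thus $x_1=z_1=m\cup k$ for some $\emptyset\ne k\subsetneq b$, and
\[
x_2=a'\cup(b\sm k),\qquad z_2=c\cup(b\sm k).
\]
Now $(s_1,s_2,s_3)=(k,a',c)$ and $(e_1,e_2,e_3)=(b\sm k,m,\emptyset)$ form a frame, with vertices $b,x_1,x_2,a,z_2,c'$. So $T$ is framed, a contradiction.
\end{proof}

\subsection{Planar graphs}\label{sec:planar}

\begin{theorem}\label{thm:noclosed}
A planar graph without twins has no closed family of strong cliques.
\end{theorem}

\begin{proof}
Suppose that $\cS$ is closed. By Lemma~\ref{lem:edges} and planarity, its members have three or four vertices.

Suppose that $C\in\cS$ has four. For each $v\in C$, choose $C_v\in\cS\sm\{C\}$ containing $v$. Then $C_v\sm C$ is a nonempty clique, so it lies in one component of $G-C$. Let $A$ be any component of $G-C$. As $G$ has no $K_5$ minor, some $d\in C$ has no neighbor in $A$. Let $I_A$ be a maximal independent set containing $d$. If $C_v\sm C\subseteq A$, then $d\notin C_v$, so $I_A$ contains a vertex of $C_v\sm C$. The union of the sets $I_A\cap A$ is therefore independent and dominates $C$, a contradiction.

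So $\cS$ consists of triangles. Take $T=\{a,b,c\}\in\cS$ and pairs $P_a,P_b,P_c$. A frame with $e_3\neq\emptyset$ yields a grid in $G$, and contracting two of its rows gives a $K_5$ minor. So by Lemma~\ref{lem:cycle}, for each of the two cyclic orders of $T$, one of the three pairs moves a vertex to its successor. Up to renaming, there are two cases.

In the first case, $P_c=\{b\sm p,\,a\cup p\}$ and $P_a=\{b\sm r,\,c\cup r\}$. Some $y\in P_b$ meets both $a$ and $c$. Applying~\eqref{H} to $y$, $a\cup p$, and $c\cup r$ shows that $p\cap r=\emptyset$. Hence $\{b,\,b\sm p,\,b\sm r\}$ and $\{a,c,y\}$ are the sides of a $K_{3,3}$.

In the second case, $P_b=\{a\sm s,\,c\cup s\}$ and $P_a=\{b\sm r,\,c\cup r\}$. Choose $y\in P_c$ meeting $s$. It differs from $a$, $a\sm s$, $c$, $b$, and $b\sm r$. Applying~\eqref{H} to $y$, $c\cup s$, and $c\cup r$ shows that $y$ misses $r$, so $y$ is adjacent to $c\cup r$. Contract this edge to a vertex $w$. Then $\{a,\,a\sm s,\,c\}$ and $\{b,\,b\sm r,\,w\}$ are the sides of a $K_{3,3}$.

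Both cases contradict planarity.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:omega} and~\ref{thm:planar}}

The hardness part of Theorem~\ref{thm:omega} is Theorem~\ref{thm:K5}. For the algorithms, let $G$ be $K_4$-free or planar. Keep one vertex $v$ from each class of twins, let $w_v$ be the size of its class, and call the resulting induced subgraph $G_0$. It has no twins. The strong cliques of $G$ are obtained from those of $G_0$ by replacing each vertex with any member of its class. So $G$ is localizable if and only if there are nonnegative integers $\lambda_C$, indexed by the strong cliques of $G_0$, such that
\[
\sum_{C\ni v}\lambda_C=w_v\qquad\text{for all }v\in V(G_0).
\]
These cliques have at most four vertices, so the system can be written down in polynomial time.

As long as some equation has exactly one undetermined variable, solve for it. When this stops, the cliques with undetermined variables, if there are any, form a closed family. By Theorems~\ref{thm:grids} and~\ref{thm:noclosed}, they form vertex-disjoint grids. Each grid has nine equations of its own, and the value of one of its six variables determines the other five. Try all values from $0$ to $|V(G)|$, separately for each grid, and keep one that gives a nonnegative solution, if possible. Accept if all equations hold and all values are nonnegative. \qed

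\section{Four more tractable classes}\label{sec:four}

\subsection{$(C_4+K_1)$-free graphs}

We use the result of~\cite{HMR} that the strong cliques of a $C_4$-free graph are exactly the cliques of the form $N[v]$. Such a vertex $v$ lies in no other maximal clique. So a $C_4$-free graph has at most one partition into strong cliques, and it can be found in polynomial time.

\begin{theorem}\label{thm:C4K1}
{\sc Localizability} is polynomially solvable for $(C_4+K_1)$-free graphs.
\end{theorem}

\begin{proof}
Let $k$ be the size of some maximal independent set of $G$. Each graph $G-N[v]$ is $C_4$-free. A partition of $V(G)$ into strong cliques induces a partition of $G-N[v]$ into $k-1$ strong cliques. We therefore compute such a partition ${\cal P}_v$ for every $v$, and reject if one does not exist. If all exist, then $G$ is well-covered with $\alpha(G)=k$. It remains to decide whether $F=\overline G$ is $k$-colorable.

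In each component of $F$, color one maximal clique arbitrarily with $k$ colors. Suppose that $v$ lies in a colored maximal clique $K$. Every $k$-coloring of $F$ induces the partition ${\cal P}_v$ on $N_F(v)$, and each part contains one vertex of $K$. So the colors on $N_F[v]$ are forced. After assigning them, each neighbor of $v$ lies in a colored maximal clique. Continuing in this way, we either color $F$ properly or show that no $k$-coloring exists.
\end{proof}

\subsection{Bull-free graphs}

The cover algorithm below selects vertices by their saturation, as in Br\'elaz's coloring heuristic~\cite{Bre}.

\begin{theorem}\label{thm:bull}
{\sc Localizability} is polynomially solvable for bull-free graphs.
\end{theorem}

\begin{proof}
Let $C$ be a clique of a bull-free graph $G$, and let $x,y\notin C$ be nonadjacent vertices with incomparable neighborhoods in $C$. Then $\{x,y\}$ dominates $C$. Otherwise $C$ would contain a neighbor of $x$ only, a neighbor of $y$ only, and a common non-neighbor, giving a bull. Thus a minimal independent set dominating $C$ has at most two vertices, and we can test whether $C$ is strong.

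By Lemma~\ref{lem:scheme}, it remains to $k$-color $F=\overline G$ when $F$ is $k$-full. From now on, adjacency refers to $F$. For a $k$-coloring, let $N_j(x)$ be the set of neighbors of $x$ with color $j$. Color classes are strong cliques of $G$, so the previous paragraph gives:
\begin{equation}\label{eq:nested}
\text{if $x,y$ are adjacent and neither has color $j$, then $N_j(x)$ and $N_j(y)$ are nested.}
\end{equation}

We maintain a colored set $R$, initially empty, which is a union of maximal cliques and whose coloring extends to a $k$-coloring of $F$. For $v\notin R$, let $\Sigma(v)$ be the set of colors on $N(v)\cap R$. Choose $v\notin R$ with $|\Sigma(v)|$ maximum. Choose a maximal clique $K'$ of $F[N(v)\cap R]$, and extend $K'\cup\{v\}$ to a maximal clique $K$ of $F$. Then $K\cap R=K'$. Give the vertices of $K\sm K'$ the colors missing from $K'$, in any order, and add them to $R$.

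To justify this step, fix a $k$-coloring extending the one on $R$. First, every $j\in\Sigma(v)$ appears on $K'$. Otherwise, by~\eqref{eq:nested}, the sets $N_j(z)$ with $z\in K'\cup\{v\}$ form a chain. Each of them meets $R$, so $K'$ could be enlarged within $N(v)\cap R$.

Let $U$ be the set of vertices outside $R$ that are complete to $K'$. By the choice of $v$, we have $\Sigma(t)=\Sigma(v)$ for all $t\in U$. Let $i,j\notin\Sigma(v)$ be distinct, let $t\in U$ have color $i$, and let $t'\in N_j(t)$. Then $t'\notin R$. For $z\in K'$, the set $N_j(z)$ meets $R$ while $N_j(t)$ does not, so $N_j(t)\subseteq N_j(z)$ by~\eqref{eq:nested}. Hence $t'\in U$. It follows that exchanging $i$ and $j$ on $U$ keeps the coloring proper. Since $K\sm K'\subseteq U$, every assignment of the missing colors to $K\sm K'$ extends to a $k$-coloring.
\end{proof}

\subsection{House-free graphs}

\begin{lemma}\label{lem:P5}
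Let $F$ be $P_5$-free and $k$-full. Let $Y$ be a nonempty set inducing a connected subgraph, and put $S=N(Y)$ and $X=V(F)\sm N[Y]$. Suppose that $X$ is nonempty and complete to $S$. Then $F[X]$ is $d$-full for some $d\geq 1$, the set $Y$ contains a clique of size $d$ complete to $S$, and $F-X$ is $k$-full.
\end{lemma}

\begin{proof}
Fix a $k$-coloring and a vertex $x\in X$. No color appears on both $X$ and $S$, and the union of a maximal clique of $F[X]$ and one of $F[S]$ is a maximal clique of $F$. So every maximal clique of $F[X]$ has all the colors used on $X$, say $1,\dots,d$. Thus $F[X]$ is $d$-full. For $i\le d$, let $T_i$ be the set of vertices of $Y$ with color $i$.

If $s,s'\in S$ are nonadjacent, their neighborhoods in $T_i$ are nested, since otherwise there is an induced path $t,s,x,s',t'$. We deduce the following.
\begin{enumerate}[($*$)]
\item Let $i\le d$, let $K\subseteq Y\cup S$ be a clique that meets $Y$ and has no vertex of color $i$, and let $B\subseteq S\sm K$ be complete to $K$. Then some vertex of $T_i$ is complete to $K\cup B$.
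\end{enumerate}
Indeed, choose one vertex of $B$ for each inclusion-minimal set among the sets $N(s)\cap T_i$, $s\in B$. The chosen vertices form a clique $Z$. A maximal clique containing $K\cup Z$ has a vertex of color $i$. This vertex has a neighbor in $Y$ and is not in $S$, so it lies in $T_i$. By the choice of $Z$, it is complete to $B$.

In particular, $T_1\ne\emptyset$. Choose $t\in T_1$ with as many neighbors in $S$ as possible, and suppose that some $s\in S$ is not adjacent to $t$. A shortest path from $s$ to $t$ with interior in $Y$, preceded by $x$, is induced. As $F$ is $P_5$-free, $s$ and $t$ have a common neighbor $a\in Y$. By ($*$), some $t'\in T_1$ is adjacent to $a$, to $s$, and to every common neighbor of $a$ and $s$ in $S$.

Suppose that $s'\in S$ is adjacent to $t$ but not to $t'$. Then $s'$ is nonadjacent to $s$ or to $a$. Accordingly, $t,s',x,s,t'$ or $x,s',t,a,t'$ is an induced path, which is impossible. So $t'$ has more neighbors in $S$ than $t$, a contradiction.

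Thus $t_1=t$ is complete to $S$. For $i=2,\dots,d$, apply ($*$) with $K=\{t_1,\dots,t_{i-1}\}$ and $B=S$ to obtain $t_i$. Then $\{t_1,\dots,t_d\}$ is the required clique. Finally, a maximal clique of $F-X$ is not contained in $S$, because of $t_1$. It therefore meets $Y$ and is maximal in $F$.
\end{proof}

\begin{theorem}\label{thm:house}
{\sc Localizability} is polynomially solvable for house-free graphs.
\end{theorem}

\begin{proof}
Let $C$ be a clique of a house-free graph $G$. A minimal set dominating $C$ with at least three vertices is independent. Indeed, two adjacent members, their private neighbors, and a private neighbor of a third member would induce a house.

As in the Helly test of Berge and Duchet~\cite{BD}, such a minimal set exists if and only if there are distinct $u,v,w\in C$ such that the vertices outside $C$ with at most one neighbor in $\{u,v,w\}$ dominate $C$. For necessity, take private neighbors of three members. For sufficiency, take a minimal dominating subset of these vertices. Dominating sets of size at most two can be checked directly. So we can test whether $C$ is strong.

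For the cover algorithm, suppose that the $P_5$-free graph $F=\overline G$ is $k$-full and not complete. Start with a vertex of $F$ that has a non-neighbor, and grow a connected set $Y$ for as long as $X=V(F)\sm N[Y]$ stays nonempty. At the end, $X$ is complete to $S=N(Y)$, so Lemma~\ref{lem:P5} applies. Recursively color $F[X]$ with $d$ colors and $F-X$ with $k$ colors. At least $d$ colors are missing from $S$, and we use them on $X$. The two recursive calls are on disjoint vertex sets, so the running time is polynomial.
\end{proof}

\subsection{Banner-free graphs}

A graph is banner-free if and only if no vertex outside an induced $4$-cycle has exactly one neighbor on it. We begin with the cover algorithm. The argument about the sets $Q$ below is a version of the fact that prime banner-free graphs are $K_{2,3}$-free~\cite{BKLM}.

\begin{lemma}\label{lem:banner-cover}
The class of banner-free graphs has a cover algorithm.
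\end{lemma}

\begin{proof}
Let $G$ be banner-free and localizable, and fix a maximal independent set $I$. Write any partition into $|I|$ cliques as $(C_x)_{x\in I}$ with $x\in C_x$. For $v\notin I$, let $J(v)=N(v)\cap I$. If $v\in C_x$, then $x\in J(v)$. We shall fix the part of each $v$ with $|J(v)|\ge3$ in a way that agrees with some partition. Each other vertex has at most two possible parts, so the partition can then be completed by solving an instance of $2$-SAT.

Let $J=J(v)$ with $|J|\ge3$, and let $v\in C_{x_0}$. Extend $(I\sm J)\cup\{v\}$ to a maximal independent set. For each $x\in J\sm\{x_0\}$, it contains a vertex $y_x\in C_x\sm I$. This vertex is nonadjacent to $v$ and satisfies $x\in J(y_x)\subseteq J$. If $y_x$ has a second neighbor $x'\in J$, then $v,x,y_x,x'$ is an induced $4$-cycle, which forces $J(y_x)=J$. So $J(y_x)$ is $\{x\}$ or $J$.

Let $Q$ be the vertex set of the component containing $v$ in the complement of the graph induced by $\{y\notin I:J(y)=J\}$.

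Suppose that $Q=\{v\}$. Then $J(y_x)=\{x\}$ for all $x\in J\sm\{x_0\}$. On the other hand, every $y$ with $J(y)=\{x_0\}$ lies in $C_{x_0}$ and is adjacent to $v$. So $x_0$ is the unique $x\in J$ such that $v$ is adjacent to all $y$ with $J(y)=\{x\}$. We can compute it, and it is the same for all partitions.

Suppose now that $|Q|\ge2$. We claim that every $t\notin Q$ with a neighbor in $Q$ is complete to $Q$. Otherwise there are nonadjacent $q,q'\in Q$ such that $t$ is adjacent to $q$ but not to $q'$. Clearly $t\notin I$. For distinct $x,x'\in J$, the $4$-cycle $q,x,q',x'$ shows that $t$ is adjacent to $x$ or to $x'$. As $|J|\ge3$, the vertex $t$ has two neighbors $x,x'\in J$. The $4$-cycle $t,x,q',x'$ then shows that $J(t)=J(q')$. Hence $t\in Q$, a contradiction.

Next, each $y_x$ lies in $Q$. Otherwise $J(y_x)=\{x\}$, and by the claim $y_x$ has no neighbor in $Q$. Then $y_x$, $x$, another vertex of $J$, and two nonadjacent vertices of $Q$ induce a banner.

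Thus the sets $C_x\cap Q$, $x\in J$, are nonempty and partition $Q$. By the claim, $C_x\sm Q$ is complete to $Q$. So an independent subset of $Q$ dominating $C_x\cap Q$ would dominate $C_x$. It follows that $G[Q]$ is localizable with $\alpha(G[Q])=|J|$. We recursively partition $Q$ into $|J|$ cliques and assign them bijectively to the vertices of $J$. Substituting them for the sets $C_x\cap Q$ gives another partition of $V(G)$ into $|I|$ cliques.

The different sets $Q$ are pairwise disjoint and disjoint from $I$. So the substitutions can be made one after another, and the recursion takes polynomial time.
\end{proof}

To test whether a clique is strong, we reduce to the maximum weight independent set problem in claw-free graphs, which is polynomially solvable~\cite{Min,NT}. Tankus and Tarsi~\cite{TT} used that problem to recognize well-covered claw-free graphs. Our reduction passes through the following covering problem.

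\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a graph whose vertices $x$ carry nonempty subsets $A_x$ of a finite set $C$, such that:
\begin{enumerate}
\item[(A1)] distinct nonadjacent vertices carry disjoint sets;
\item[(A2)] for every induced path $y,x,z$, we have $A_x\subseteq A_y\cup A_z$ or $A_y\cup A_z\subseteq A_x$.
\end{enumerate}
One can decide in polynomial time whether $\Gamma$ has a {\em solution}, that is, an independent set whose sets cover $C$.
\end{lemma}

\begin{proof}
Give each vertex $x$ the weight $|A_x|$. By (A1), a solution is an independent set of weight $|C|$. This settles the case where $\Gamma$ is claw-free. Otherwise we construct an equivalent instance with fewer vertices.

If $b$ is the center of an induced claw with leaves $z_1,z_2,z_3$, then $A_{z_i}\subseteq A_b$ for all $i$. Indeed, if $A_{z_1}\not\subseteq A_b$, then (A2) gives
\[
A_b\subseteq(A_{z_1}\cup A_{z_2})\cap(A_{z_1}\cup A_{z_3})=A_{z_1}.
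\]
Then $A_{z_2}\not\subseteq A_b$, and in the same way $A_b\subseteq A_{z_2}$, which is impossible.

Choose such a claw with $A_b$ inclusion-maximal, and put
\[
Z=\{z\in N(b):A_z\subseteq A_b\},\qquad B=N(b)\sm Z.
\]
By (A1) and (A2),
\begin{equation}\label{eq:port}
\text{if $b'\in B$ and $z\in Z$ are nonadjacent, then $A_z=A_b\sm A_{b'}$.}
\end{equation}
For $b'\in B$, the set $A_{b'}$ contains at least two of $A_{z_1},A_{z_2},A_{z_3}$. This follows from~\eqref{eq:port} if $b'$ is nonadjacent to a leaf, and from the previous paragraph otherwise. Hence $B$ is a clique. Also $A_b\not\subseteq A_{b'}$, since otherwise $b'$ would be a claw center with a larger set.

If a solution avoids $B$, we can add $b$ to it and remove its vertices in $Z$. So we only need to consider solutions that contain $b$ or a vertex of $B$. If some $z_i$ is complete to $B$, we delete $z_i$ and are done. Otherwise, choose $b_i\in B$ nonadjacent to $z_i$ for $i=1,2,3$, so that $A_{z_i}=A_b\sm A_{b_i}$. Put
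\[
X=N(B)\sm N[b],\qquad E=\bigcup_{b'\in B}A_{b'}\sm A_b\neq\emptyset .
\]

We claim that each $x\in X$ is complete to $B$ and has $A_x=E$. Note that $A_x\cap A_b=\emptyset$. Call $A_{b'}\cap A_b$ the {\em trace} of $b'$. If $x$ is adjacent to $b'\in B$ but not to $b''\in B$, then (A2) for the path $x,b',b''$ shows that their traces are nested. The traces of $b_1,b_2,b_3$ are pairwise incomparable. Moreover, the trace of any $b'\in B$ is incomparable with one of them. To see this, suppose that it contains $A_{z_1}\cup A_{z_2}$. Then it is contained in the trace of neither $b_1$ nor $b_2$, and it does not contain both, as their union is $A_b$. It follows that $x$ is complete to $B$.

For each $b'\in B$, condition (A2) for the path $x,b',b$ gives $A_{b'}\subseteq A_x\cup A_b$. So $E\subseteq A_x$. By (A2), $x$ is not adjacent to both $z_1$ and $z_2$; say it is not adjacent to $z_1$. Consider the induced path $x,b_3,z_1$. Since $A_{b_3}$ contains $A_{z_2}$, it is not contained in $A_x\cup A_{z_1}$. Hence $A_x\subseteq A_{b_3}\sm A_b\subseteq E$, which proves the claim.

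Let $M=N[b]\cup X$. The vertices of $M$ carry subsets of $A_b\cup E$, and by (A1) all other vertices carry sets disjoint from $A_b\cup E$. A solution containing $b$ or a vertex of $B$ therefore meets $M$ in one of the following:
\begin{itemize}
\item a pair $\{b,x\}$ with $x\in X$;
\item a nonadjacent pair $\{b',z\}$ with $b'\in B$, $z\in Z$, and $E\subseteq A_{b'}$.
\end{itemize}
Each such pair covers $A_b\cup E$, and its first vertex has no neighbors outside $M$. Let $Y$ be the set of second vertices of these pairs. Delete $M\sm Y$ from $\Gamma$ and $A_b$ from $C$, turn $Y$ into a clique, and set $A_y=E$ for all $y\in Y$. The new instance is smaller, is equivalent to the old one, and satisfies (A1).

It remains to check (A2) for induced paths meeting $Y$. If the middle vertex and one end are in $Y$, it holds trivially. Otherwise the path has just one vertex in $Y$ and was already an induced path in $\Gamma$. That vertex is not the middle one, as its old set was disjoint from the other two. So the path is $y,v,v'$ with $y\in Y$. The old set of $y$ was disjoint from $A_v$, so (A2) in $\Gamma$ gives $A_v\subseteq A_{v'}$, as required.
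\end{proof}

\begin{theorem}\label{thm:banner}
{\sc Localizability} is polynomially solvable for banner-free graphs.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:scheme} and~\ref{lem:banner-cover}, it suffices to decide whether an independent set dominates a given clique $C_0$. We try all choices for a vertex $s$ of a minimal such set and for a private neighbor $w\in C_0$ of $s$. Put
\[
C=C_0\sm N(s),\qquad W=V(G)\sm(N[s]\cup N[w]).
\]
We must decide whether an independent subset of $W$ dominates $C$. For $x\in W$, let $A_x=N(x)\cap C$. The vertex $w$ is complete to $C$ and has no neighbor in $W$.

Let $y,x,z$ be an induced path in $W$. Then
\begin{equation}\label{eq:common}
A_y\cap A_z\subseteq A_x,
\end{equation}
since any $u\in (A_y\cap A_z)\sm A_x$ would induce a banner with $y,x,z,w$. Furthermore, (A2) holds. Indeed, suppose that $v\in A_y\sm A_x$, and let $u\in A_x\sm A_y$. The vertex $z$ needs a second neighbor on the induced $4$-cycle $x,y,v,u$. By~\eqref{eq:common} it is not $v$, so $u\in A_z$.

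Suppose that some $u\in C$ has nonadjacent neighbors $x,z\in W$. We show that $u$ may be deleted from $C$. Let $S\subseteq W$ be an independent set dominating $C\sm\{u\}$ but not $u$. If every neighbor $x'\in S$ of $x$ has $A_{x'}\subseteq A_x$, then $(S\sm N(x))\cup\{x\}$ is independent and dominates $C$. So assume that $x$ has a neighbor $x'\in S$ with $A_{x'}\not\subseteq A_x$. It has no other neighbor $x''\in S$, since (A2) would give $u\in A_{x'}\cup A_{x''}$. Likewise, assume that $z$ has a unique neighbor $z'\in S$. By~\eqref{eq:common}, $x'\ne z'$.

For $v\in A_{x'}\sm A_x$, the vertex $z$ needs a second neighbor on the induced $4$-cycle $x,x',v,u$, and this can only be $v$. So $A_{x'}\subseteq A_x\cup A_z$, and by symmetry $A_{z'}\subseteq A_x\cup A_z$. Thus $(S\sm\{x',z'\})\cup\{x,z\}$ is independent and dominates $C$.

Delete such vertices $u$ one at a time, and then delete all $x\in W$ with $A_x=\emptyset$. Now (A1) and (A2) both hold, and Lemma~\ref{lem:cover} applies.
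\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{theoremMain}[restated]
If $H$ is an induced subgraph of $K_4$, the bull, the house, the banner, or $C_4+K_1$, then {\sc Localizability} is polynomially solvable for $H$-free graphs. For every other $H$, it is NP-hard or co-NP-hard for $H$-free graphs.
\end{theoremMain}

\begin{proof}
The first statement follows from Theorems~\ref{thm:omega}, \ref{thm:C4K1}, \ref{thm:bull}, \ref{thm:house}, and~\ref{thm:banner}. For the second, suppose that $H$ has none of the nine graphs of Proposition~\ref{prop:nine} as an induced subgraph. It suffices to show that $H$ is an induced subgraph of one of the five listed graphs.

Suppose first that $H$ has a triangle. Let $K$ be a maximum clique, so $|K|\in\{3,4\}$. A vertex outside $K$ has at most one neighbor in $K$, as $H$ is diamond-free. It has a neighbor in every triangle of $K$, as $H$ is $(K_3+K_1)$-free. So if $|K|=4$, then $H=K_4$. If $|K|=3$, then each outside vertex has exactly one neighbor in $K$. No two have the same neighbor, since together with the other two vertices of $K$ they would induce $2K_2$ or $K_2+2K_1$. If there are at most two outside vertices, then $H$ is an induced subgraph of the bull or the house. If there are three, they span $0$, $1$, $2$, or $3$ edges. Then $H$ has an induced $K_2+2K_1$, $2K_2$, $C_5$, or $\overline{C_6}$, respectively, which is impossible.

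Suppose now that $H$ is triangle-free. Having no induced $C_5$ or $2K_2$, it is bipartite, and the neighborhoods of the vertices on each side are nested. Each side has at most three vertices. If $|V(H)|\le4$, then $H$ is an induced subgraph of $P_3+K_1$, $P_4$, the claw, or $C_4$, and hence of the banner. Otherwise some side $A$ has three vertices. Each vertex on the other side has at least two neighbors, by the exclusion of $4K_1$ and $K_2+2K_1$. At most one has three, by the exclusion of $K_{2,3}$. If the other side has two vertices, then $H$ is the banner or $C_4+K_1$. If it has three, then two of them have the same two neighbors, and the remaining vertex of $A$ has degree at most one. This is impossible by the same degree bound with the sides exchanged.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Lemma~\ref{lem:scheme} also answers the question of~\cite{HMR} on comparability graphs. The argument is close to Grillet's treatment of maximal chains and antichains~\cite{Gri}.

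\begin{proposition}
{\sc Localizability} is polynomially solvable for comparability graphs. Equivalently, one can test in polynomial time whether all maximal antichains of a poset have the same size.
\end{proposition}

\begin{proof}
Comparability graphs are perfect, and a minimum partition into chains can be found by bipartite matching~\cite{Ful}. This is a cover algorithm. Suppose that an antichain $S$ dominates a chain $C$. The elements of $C$ below a given $x\in S$ form an initial segment of $C$, and those above it form a final segment. Take a member of $S$ with the longest initial segment and one with the longest final segment. Together they dominate $C$. So we can test whether $C$ is strong by examining antichains of size at most two.
\end{proof}

Several questions remain. The graphs in Theorem~\ref{thm:K5} have unbounded degree. Is {\sc Localizability} NP-complete for some fixed maximum degree, and if so, for which? Does Theorem~\ref{thm:planar} extend to every proper minor-closed class? Finally, our results do not settle two further questions recorded in~\cite{HMR}: the complexity of recognizing well-covered planar graphs, and that of recognizing well-covered graphs with a well-covered complement.

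\end{document}
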